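# The Kosiński–Zwonek surfaces have the norm-preserving extension property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosiński and Zwonek proved that certain surfaces $M_\alpha\subset\mathbb D^3$, which are not retracts, are Carathéodory sets. We prove that they have the full norm-preserving extension property, with extensions in the Schur–Agler class. The same holds for all Roman surfaces of Kosiński and McCarthy. This completes the classification of algebraic extension sets in the tridisc. In contrast, $M_\alpha\times\mathbb D$ is a Carathéodory set for which extension already fails at three points. Finally, we extend the Kosiński–Zwonek theorem to varieties of every dimension that are not built from products.

## 1. Introduction

Let $V$ be a nonempty analytic subset of $\mathbb D^N$.

- $V$ has the *extension property* if every bounded holomorphic function on $V$ extends holomorphically to $\mathbb D^N$ with the same supremum norm.
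- $V$ is a *$k$-extension set* if, for every $f\in\mathcal O(V,\mathbb D)$ and any $k$ points of $V$, some $F\in\mathcal O(\mathbb D^N,\mathbb D)$ agrees with $f$ at those points.
- $V$ is a *Carathéodory set* if its Carathéodory distance $c_V$ is the restriction of $c_{\mathbb D^N}$. Equivalently, it is a 2-extension set.
- $V$ is *totally geodesic* if any two of its points lie on a complex geodesic of $\mathbb D^N$ contained in $V$.

We call $V$ *algebraic* if it is the intersection of $\mathbb D^N$ with an algebraic set. A *graph over $V$* is a set $\{(z,G(z)):z\in V\}$, where $G\in\mathcal O(V,\mathbb D^m)$ and $m\ge0$.

Every holomorphic retract has the extension property. The question of the converse goes back to Rudin [Ru].

### Previously known results

Agler and McCarthy [AM1] proved the converse for relatively polynomially convex subsets of $\mathbb D^2$.

Throughout, let $|\alpha_1|,|\alpha_2|,|\alpha_3|$ be the sides of a nondegenerate triangle. The surface
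$$M_\alpha=\{z\in\mathbb D^3:\ \alpha_1z_1+\alpha_2z_2+\alpha_3z_3=\bar\alpha_1z_2z_3+\bar\alpha_2z_1z_3+\bar\alpha_3z_1z_2\}$$
is not a retract. The main theorem of Kosiński and Zwonek [KZ] says that it is a Carathéodory set whose Lempert function equals its Carathéodory distance. They left open whether it has the extension property.

Kosiński and McCarthy [KM1] proved that **every algebraic Carathéodory set in $\mathbb D^3$ is a retract or an automorphic image of $\mathcal K=M_{(1,1,1)}$.** They posed three problems:

1. Does $\mathcal K$ have the extension property?
2. Does every $f\in\mathcal O(\mathcal K,\mathbb D)$ have a Schur–Agler extension?
3. Construct a Carathéodory set, in any pseudoconvex domain, without the extension property.

Here a holomorphic matrix function $F$ on $\mathbb D^N$ is *Schur–Agler* if $\|F(T)\|\le1$ for every commuting $N$-tuple $T$ of strict contractions. In particular, $\|F\|_\infty\le1$.

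In a preprint of November 2026, the same authors introduced *Roman surfaces* [KM2, §2.2]. These are the sets
$$\mathcal L=\Big\{z\in\mathbb D^N:\ z_j=\tau_j\frac{A_jz_1+B_jz_2+z_1z_2}{1+\bar B_jz_1+\bar A_jz_2},\quad 3\le j\le N\Big\},\qquad N\ge3. \tag{1}$$
Here $\tau_j\in\mathbb T$, the numbers $1,|A_j|,|B_j|$ are the sides of a nondegenerate triangle, and there are $\omega,\eta\in\mathbb T$ with $A_j+B_j\omega=\eta$ for all $j$. For $N=3$ these are the surfaces $M_\alpha$: take $A_3=-\alpha_1/\bar\alpha_3$, $B_3=-\alpha_2/\bar\alpha_3$ and $\tau_3=\bar\alpha_3/\alpha_3$.

They prove that Roman surfaces are totally geodesic Carathéodory sets. Their Theorem 1.4 states that, up to automorphism, the algebraic Carathéodory sets other than points are exactly the graphs over products of discs and Roman surfaces. They record that the extension property of Roman surfaces is open, and that no example as in problem 3 is known.

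### New results

**Theorem A.** *Let $\mathcal L\subset\mathbb D^N$ be a Roman surface, for example $M_\alpha$. Every holomorphic $f:\mathcal L\to\mathbb C^{d\times d}$ with $\|f\|_\infty\le1$ is the restriction of a Schur–Agler function on $\mathbb D^N$. In particular, $\mathcal L$ has the extension property.*

This answers problems 1 and 2. It also shows that the Agler–McCarthy theorem fails in $\mathbb D^N$ for every $N\ge3$.

**Corollary.** *For a nonempty algebraic set $V\subset\mathbb D^3$ the following are equivalent:*

1. *$V$ has the extension property;*
2. *$V$ is a Carathéodory set;*
3. *$V$ is a retract or an automorphic image of $\mathcal K$.*

Indeed, (1)⇒(2) is trivial, (2)⇒(3) is the theorem of [KM1], and (3)⇒(1) follows from Theorem A.

The next theorem solves problem 3. It also decides the extension property for every set on the list of [KM2].

**Theorem B.**

1. *For every Roman surface $\mathcal L$, the product $\mathcal L\times\mathbb D$ is a Carathéodory set but not a 3-extension set.*
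2. *A graph over a product of discs and Roman surfaces has the extension property if the product is a polydisc or a single Roman surface. In every other case it is not a 3-extension set.*

For the last theorem, identify $\mathbb D$ with the upper half-plane $\mathbb H$ by a Cayley transform. Index the coordinates of $\mathbb H^{2^n-1}$ by the nonempty sets $J\subset\{1,\dots,n\}$, and define the $n$-dimensional algebraic set
$$\Sigma_n=\Big\{(z_J)\in\mathbb H^{2^n-1}:\ z_J=\prod_{j\in J}z_{\{j\}}\ \text{ for all }J\Big\}.$$

**Theorem C.** *Let $n\ge2$.*

1. *$\Sigma_n$ is biholomorphic to the tube over an $n$-simplex. Every $M_\alpha$ is an automorphic image of $\Sigma_2$.*
2. *$\Sigma_n$ is totally geodesic. Its Lempert function and its Carathéodory distance both equal the Carathéodory distance of the ambient polydisc.*
3. *No automorphic image of $\Sigma_n$ is a graph over a product of two sets of positive dimension.*
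4. *For $n\ge3$, $\Sigma_n$ is not a 3-extension set.*

For $n=2$, part (2) is the theorem of [KZ]. Part (1) shows that $M_\alpha$, and hence each corresponding domain $D_{a,b}$ of [KZ], is biholomorphic to an unbounded convex domain. This answers another question of that paper.

By parts (2) and (3), the sets $\Sigma_n$ with $n\ge3$ are counterexamples to the classification in [KM2, Theorem 1.4] as stated. The first lies in $\mathbb D^7$. None of our proofs uses that theorem, and we do not claim to classify all extension sets when $N\ge4$.

**Sources of the methods.** We put Roman surfaces into coordinates resembling those of the symmetrized bidisc. We then adapt tools developed for that domain: the operator pencils of Agler and Young [AY], the fundamental operator of Bhattacharyya, Pal and Shyam Roy [BPS], and the curves of Pal and Shalit [PS]. Proving an Andô inequality by passing to a curve is an idea of [AM2]. The separation argument in §3 is Agler's [Ag]. The variational description of discs in §5 is of the kind used by Zając [Za] for convex tubes.

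## 2. A model for Roman surfaces

For $a\in\mathbb C$ put
$$\varphi_a(s,p)=\frac{p+as}{1+\bar as}.$$
The basic fact is that
$$|1+\bar as|^2-|p+as|^2=1-|p|^2+2\operatorname{Re}\big(\bar a(s-\bar sp)\big) \tag{2}$$
is a real-affine function of $a$. For $\mathbf a=(a_1,\dots,a_N)$ let
$$\Omega_{\mathbf a}=\{(s,p)\in\mathbb C^2:\ |p+a_js|<|1+\bar a_js|\ \text{ for all }j\}.$$
On $\Omega_{\mathbf a}$, the expression (2) is positive for every $a$ in the convex hull of the $a_j$.

**Lemma 1.** *Let $\mathcal L$ be a Roman surface. There are $a_1,\dots,a_N\in\mathbb D$, with $0$ in the interior of their convex hull, such that after a rotation of the coordinates of $\mathbb D^N$ the map*
$$\iota=(\varphi_{a_1},\dots,\varphi_{a_N}):\ \Omega:=\Omega_{\mathbf a}\to\mathcal L$$
*is a biholomorphism. Moreover,*
$$\Omega=\{(\beta+\bar\beta p,\,p):\ \beta\in Q,\ p\in\mathbb D\}, \tag{3}$$
*where $Q=\{\beta\in\mathbb C:1+2\operatorname{Re}(\bar a_j\beta)>0\text{ for all }j\}$ is bounded and convex.*

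*Proof.* In (1) substitute $z_1=-\eta\bar\omega x$ and $z_2=-\eta y$, and put $b_j=A_j\bar\eta$. Then $1-b_j=B_j\omega\bar\eta$, so the triangle condition gives $b_j\notin\mathbb R$. After rotating $z_j$, the equations become
$$z_j=\frac{b_jx+(1-b_j)y-xy}{1-(1-\bar b_j)x-\bar b_jy},\qquad j\ge3.$$
Put $s=(x-y)/(1-x)$ and $p=y$. The numerator is $(1-x)(p+b_js)$ and the denominator is $(1-x)(1+\bar b_js)$. They cannot both vanish, since that would force $|p|=1$. The inverse substitution is $x=\varphi_1(s,p)$, $y=\varphi_0(s,p)$. Hence, with $b_1=1$ and $b_2=0$, the map $(\varphi_{b_1},\dots,\varphi_{b_N})$ is a biholomorphism from $\Omega_{\mathbf b}$ onto $\mathcal L$.

The $b_j$ are not collinear. Choose $c$ in the interior of their convex hull, and $\kappa>0$ so large that all $a_j=(b_j-c)/\kappa$ lie in $\mathbb D$. By (2), the map
$$(s,p)\mapsto(s',p')=\Big(\frac{\kappa s}{1+\bar cs},\ \frac{p+cs}{1+\bar cs}\Big)$$
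is defined on $\Omega_{\mathbf b}$. It satisfies $\varphi_{a_j}(s',p')=\varphi_{b_j}(s,p)$. Its inverse has the same form, with $(a_2,1/\kappa)$ in place of $(c,\kappa)$, and is defined on $\Omega_{\mathbf a}$. So it maps $\Omega_{\mathbf b}$ biholomorphically onto $\Omega_{\mathbf a}$.

Taking $a=0$ in (2) gives $|p|<1$ on $\Omega$. When $|p|<1$, each $s$ can be written uniquely as $\beta+\bar\beta p$, and (2) becomes $(1-|p|^2)(1+2\operatorname{Re}(\bar a\beta))$. This proves (3). The set $Q$ is bounded because $0$ is interior to the convex hull of the $a_j$. ∎

We keep this notation in §§3–4.

## 3. Proof of Theorem A

Inner products are linear in the first variable.

**Proposition 2.** *Let $S,P$ be simultaneously diagonalizable operators on a finite-dimensional Hilbert space, with joint eigenvalues $\lambda_i=(s_i,p_i)\in\Omega$ and joint eigenspaces $\mathcal H_i$. Suppose that $T_j=\varphi_{a_j}(S,P)$ has norm less than $1$ for each $j$. Let $f:\Omega\to\mathbb C^{d\times d}$ be holomorphic with $\|f\|_\infty\le1$. Then*
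$$\Big\|\sum_i(f(\lambda_i)\otimes I)u_i\Big\|\le\Big\|\sum_iu_i\Big\|\qquad\text{for all }u_i\in\mathbb C^d\otimes\mathcal H_i.$$

*Proof.* **Step 1: a curve in $\Omega$ through the eigenvalues.** Put $E=S-S^*P$ and
$$L(a)=(I+\bar aS)^*(I+\bar aS)-(P+aS)^*(P+aS)=I-P^*P+\bar aE+aE^*.$$
We have $L(a_j)=(I+\bar a_jS)^*(I-T_j^*T_j)(I+\bar a_jS)>0$. Since $L$ is real-affine, also $L(0)=I-P^*P>0$. Define
$$D=(I-P^*P)^{1/2},\qquad R=D^{-1}ED^{-1},\qquad \Psi(z)=R+zR^*.$$
Then $I+\bar a_jR+a_jR^*>0$ for all $j$. Thus $\langle Re,e\rangle\in Q$ for every unit vector $e$.

If $z\in\mathbb D$ and $\Psi(z)e=se$ with $\|e\|=1$, then $s=\beta+\bar\beta z$ with $\beta=\langle Re,e\rangle$. By (3),
$$(s,z)\in\Omega\quad\text{whenever } z\in\mathbb D \text{ and } s \text{ is an eigenvalue of } \Psi(z). \tag{4}$$

Since $S$ and $P$ commute, $E+E^*P=S-P^*SP=D^2S$. Hence $DS=RD+R^*DP$, and therefore
$$\Psi(p_i)Dv=s_iDv\qquad(v\in\mathcal H_i). \tag{5}$$

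**Step 2: a contractive function of one variable.** By (4) we may define
$$\Phi(z)=\frac1{2\pi i}\oint f(s,z)\otimes(sI-\Psi(z))^{-1}\,ds,\qquad z\in\mathbb D,$$
integrating over small circles around the eigenvalues of $\Psi(z)$. The same contour works for nearby $z$, so $\Phi$ is holomorphic. We claim that $\|\Phi\|_\infty\le1$.

Write $\Psi(e^{i\theta})=e^{i\theta/2}H(\theta)$, where $H(\theta)=e^{-i\theta/2}R+e^{i\theta/2}R^*$. The function $H$ is entire, and it is Hermitian for real $\theta$. Fix $\theta_0\in\mathbb R$. By Rellich's theorem [Ka, Theorem II.6.1], in a complex neighbourhood of $\theta_0$ we have
$$H(\theta)=\sum_kh_k(\theta)\Pi_k(\theta).$$
Here $h_k$ and $\Pi_k$ are holomorphic. The $\Pi_k$ are nonzero, mutually annihilating idempotents with sum $I$, and they are orthogonal projections for real $\theta$.

For $z=e^{i\theta}\in\mathbb D$ with $\theta$ near $\theta_0$, it follows that
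$$\Phi(z)=\sum_kf\big(e^{i\theta/2}h_k(\theta),z\big)\otimes\Pi_k(\theta).$$
Replacing each $\Pi_k(\theta)$ by $\Pi_k(\theta_0)$ gives an orthogonal direct sum of contractions. Hence
$$\|\Phi(z)\|\le1+\sum_k\|\Pi_k(\theta)-\Pi_k(\theta_0)\|.$$
So $\limsup\|\Phi(z)\|\le1$ at every point of $\mathbb T$. The maximum principle proves the claim.

**Step 3: Pick's inequality.** Since $\|\Phi\|_\infty\le1$, for any vectors $w_i$ we have
$$\sum_{i,k}\frac{\langle w_i,w_k\rangle-\langle\Phi(p_i)w_i,\Phi(p_k)w_k\rangle}{1-p_i\bar p_k}\ge0. \tag{6}$$
Take $w_i=(I\otimes D)u_i$, and put $u_i'=(f(\lambda_i)\otimes I)u_i\in\mathbb C^d\otimes\mathcal H_i$. By (5), $\Phi(p_i)w_i=(I\otimes D)u_i'$.

For $v\in\mathcal H_i$ and $v'\in\mathcal H_k$ we have $\langle Dv,Dv'\rangle=(1-p_i\bar p_k)\langle v,v'\rangle$. Thus (6) says exactly that $\|\sum u_i\|^2-\|\sum u_i'\|^2\ge0$. ∎

We use the following standard form of Agler's interpolation theorem [Ag, BT].

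> Let $z^1,\dots,z^n\in\mathbb D^N$ and $W_1,\dots,W_n\in\mathbb C^{d\times d}$. Suppose there are positive semidefinite block matrices $\Gamma_j=[\Gamma_j(i,k)]_{i,k=1}^n$ such that
> $$I-W_i^*W_k=\sum_{j=1}^N\big(1-\overline{z^i_j}\,z^k_j\big)\Gamma_j(i,k)\quad\text{for all }i,k. \tag{7}$$
> Then there is a Schur–Agler function $F$ with $F(z^i)=W_i$ for all $i$.

*Proof of Theorem A.* Regard $f$ as a function on $\Omega$. Fix distinct points $\lambda_i=(s_i,p_i)\in\Omega$, $1\le i\le n$. Put $z^i=\iota(\lambda_i)$ and $W_i=f(\lambda_i)$.

Let $\mathcal C$ be the convex cone of Hermitian $nd\times nd$ matrices given by the right side of (7), with all $\Gamma_j\ge0$. The trace of such a matrix is at least a fixed positive multiple of $\sum_j\operatorname{tr}\Gamma_j$, so $\mathcal C$ is closed. It contains every positive semidefinite matrix $Y$: take $\Gamma_1(i,k)=Y(i,k)/(1-\overline{z_1^i}z_1^k)$ and the other $\Gamma_j$ zero.

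Suppose that $X=[I-W_i^*W_k]$ is not in $\mathcal C$. Then some real-linear functional $\Lambda$ is nonnegative on $\mathcal C$ and has $\Lambda(X)<0$. After adding a small positive multiple of the trace, we may assume that $\Lambda$ is strictly positive on the right side of (7) unless all $\Gamma_j$ vanish.

Write $\Lambda(Y)=\sum Y_{i\mu,k\nu}G_{i\mu,k\nu}$, where $1\le\mu,\nu\le d$ and $G$ is Hermitian. Since $\Lambda$ is positive on nonzero positive semidefinite matrices, $G$ is positive definite. Choose a basis $(v_{i\mu})$ of $\mathbb C^{nd}$ with $\langle v_{k\nu},v_{i\mu}\rangle=G_{i\mu,k\nu}$, and define
$$Sv_{i\mu}=s_iv_{i\mu},\qquad Pv_{i\mu}=p_iv_{i\mu}.$$
For $v=\sum c_{k\nu}v_{k\nu}\ne0$,
$$\|v\|^2-\|\varphi_{a_j}(S,P)v\|^2=\Lambda\Big(\big[(1-\overline{z_j^i}z_j^k)\,\bar c_{i\mu}c_{k\nu}\big]\Big)>0.$$
So Proposition 2 applies. With $u_k=\sum_\nu e_\nu\otimes v_{k\nu}$, where $(e_\nu)$ is the standard basis of $\mathbb C^d$, it gives
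$$\Lambda(X)=\Big\|\sum_k u_k\Big\|^2-\Big\|\sum_k(W_k\otimes I)u_k\Big\|^2\ge0.$$
This is a contradiction.

Hence (7) is solvable, and $f$ agrees with a Schur–Agler function on any given finite subset of $\mathcal L$. Apply this to the initial segments of a dense sequence in $\mathcal L$ and use Montel's theorem. The Schur–Agler class is closed under locally uniform limits, so the limit is the required extension. ∎

## 4. Proof of Theorem B

**Lemma 3.** *For all sufficiently small $\delta>0$, the polynomial*
$$f(s,p,w)=\frac{p+w^2}{2}+\delta\big(i(s^2-p)-(s-w)^2\big)$$
*maps $\Omega\times\mathbb D$ into $\mathbb D$.*

*Proof.* Since $f(0)=0$ and $\Omega$ is connected, it suffices to prove $|f|\le1$. By (3) and the maximum principle in $(p,w)$ for fixed $\beta$, we may assume that $|p|=|w|=1$ and $s=\beta+\bar\beta p$ with $\beta\in Q$.

Write $p=\xi^2$ and $w=\xi u$, where $u=c+i\sigma\in\mathbb T$. Choose the sign of $\xi$ so that $c\ge0$. Then $s=r\xi$, where $r=2\operatorname{Re}(\beta\bar\xi)$ is real and bounded in terms of $Q$. A direct computation gives $f=\xi^2u\,(c+\delta k)$, where
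$$\operatorname{Re}k=-(r-1)^2+(1-c)(r^2+1)+\sigma(r^2-1),\qquad \operatorname{Im}k=(c+\sigma)(r^2-1).$$

Put $t=|r-1|$. We have $0\le1-c\le\sigma^2$ and $r^2-1=O(t)$. Hence $c\operatorname{Re}k=-t^2+O(\sigma^2+|\sigma|t)$ and $k=O(|\sigma|+t)$, with constants depending only on $Q$. By the arithmetic–geometric mean inequality there is $C=C(Q)$ such that
$$2c\operatorname{Re}k\le-t^2+C\sigma^2,\qquad |k|^2\le C(\sigma^2+t^2).$$
Therefore
$$|f|^2=c^2+2\delta c\operatorname{Re}k+\delta^2|k|^2\le1-(1-C\delta-C\delta^2)\sigma^2-\delta(1-C\delta)t^2.$$
This is at most $1$ when $C(\delta+\delta^2)\le1$. ∎

*Proof of Theorem B(1).* The product property of the Carathéodory distance [JP] says that $c_{\Omega\times\mathbb D}=\max(c_\Omega,c_{\mathbb D})$. Together with Theorem A, this shows that $\mathcal L\times\mathbb D$ is a Carathéodory set.

Fix $\delta$ and $f$ as in Lemma 3, and regard $f$ as a function on $\mathcal L\times\mathbb D$. Put $\varepsilon=\rho(i-\delta)$ with $\rho>0$. If $\rho$ is small, all the numbers
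$$\omega_j=1+\frac{\varepsilon}{1-|a_j|^2}$$
lie in $\mathbb D$. Fix such a $\rho$. For $\lambda$ near $0$ define
$$\Gamma(\lambda)=\big(\iota(\lambda,(1+\varepsilon)\lambda^2),\ \lambda\big)\in\mathcal L\times\mathbb D.$$
Then
$$f(\Gamma(\lambda))=\mu\lambda^2,\qquad \mu=1+\varepsilon(\tfrac12-i\delta),\qquad \operatorname{Re}\mu=1+\tfrac12\rho\delta>1.$$

For $j\le N$, the $j$-th coordinate of $\Gamma$ is $a_j\lambda+(1+\varepsilon-|a_j|^2)\lambda^2+O(\lambda^3)$. This is also the expansion of
$$\psi_j(\lambda)=\lambda\,\frac{a_j+\omega_j\lambda}{1+\bar a_j\omega_j\lambda}.$$
Thus $\psi(\lambda)=(\psi_1(\lambda),\dots,\psi_N(\lambda),\lambda)$ maps $\mathbb D$ into $\mathbb D^{N+1}$, and $\psi-\Gamma=O(\lambda^3)$.

Suppose that $\mathcal L\times\mathbb D$ is a 3-extension set. For small $t>0$ choose $F_t\in\mathcal O(\mathbb D^{N+1},\mathbb D)$ agreeing with $f$ at $\Gamma(0)$ and $\Gamma(\pm t)$. Let $F$ be a locally uniform limit along a sequence $t\to0$.

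The function $F_t\circ\Gamma-\mu\lambda^2$ vanishes at $0$ and $\pm t$. By Hurwitz's theorem, $F\circ\Gamma=\mu\lambda^2+O(\lambda^3)$. Hence $F\circ\psi=\mu\lambda^2+O(\lambda^3)$. But $|F\circ\psi|\le1$ on $\mathbb D$, so Cauchy's estimate gives $|\mu|\le1$, a contradiction. ∎

*Proof of Theorem B(2).* A graph over a set with the extension property has that property: use an extension that depends only on the base coordinates. With Theorem A, this proves the first assertion.

In the remaining cases, after a permutation of coordinates,
$$V=\{(z,x,G(z,x)):\ z\in\mathcal L,\ x\in X\},$$
where $X$ is a product of one or more discs and Roman surfaces. Suppose that $V$ is a 3-extension set. We show that $\mathcal L\times\mathbb D$ is one too, contradicting part (1).

Up to rotation, each Roman surface contains the disc $\iota(0,p)=(p,\dots,p)$. So there is a holomorphic $\gamma:\mathbb D\to X$ whose first coordinate is $\gamma_1(w)=w$. Reorder the components of $G$ so that
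$$G(z,\gamma(w))=(g_1(w),g_2(z,w)),$$
where no component of $g_2$ is independent of $z$. Either group of components may be empty.

Let $Z$ be a countable dense subset of $\mathcal L$. By Fatou's theorem and the boundary uniqueness theorem for $H^\infty(\mathbb D)$, almost every $\zeta\in\mathbb T$ has two properties:

- for each $z\in Z$, the function $g_2(z,\cdot)$ has a nontangential limit $h(z)$ at $\zeta$;
- no component of $h$ is constant on $Z$.

Fix such a $\zeta$, and put $m_n(w)=\zeta(w+r_n)/(1+r_nw)$ with $r_n\uparrow1$. For each $w\in\mathbb D$, the points $m_n(w)$ tend to $\zeta$ nontangentially. By Montel's theorem, $h$ extends holomorphically to $\mathcal L$, and $g_2(z,m_n(w))\to h(z)$ locally uniformly on $\mathcal L\times\mathbb D$.

The components of $h$ are nonconstant, so they take values in $\mathbb D$. By Theorem A, $h$ extends to a holomorphic map $\hat h$ on $\mathbb D^N$ whose components take values in $\mathbb D$.

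Now take $f\in\mathcal O(\mathcal L\times\mathbb D,\mathbb D)$ and three points $(z^i,w^i)\in\mathcal L\times\mathbb D$. Apply the hypothesis to the function $f(z,m_n^{-1}(x_1))$ on $V$, at the three points lying over $(z^i,\gamma(m_n(w^i)))$. Let $F_n$ be the resulting interpolant, and set
$$\tilde F_n(z,w,y)=F_n\big(z,\ \gamma(m_n(w)),\ g_1(m_n(w)),\ y\big).$$
These functions are bounded by $1$ on a fixed polydisc, and
$$\tilde F_n\big(z^i,w^i,g_2(z^i,m_n(w^i))\big)=f(z^i,w^i).$$
A subsequential limit $\tilde F$ therefore satisfies $\tilde F(z^i,w^i,h(z^i))=f(z^i,w^i)$. So $\tilde F(z,w,\hat h(z))$ maps $\mathbb D^{N+1}$ into $\mathbb D$ and interpolates $f$ at the three points. ∎

## 5. Proof of Theorem C

Let $\mathbb S=\{u\in\mathbb C:0<\operatorname{Re}u<1\}$. The map $u\mapsto e^{i\pi u}$ identifies $\mathbb S$ with $\mathbb H$. The tube over the $n$-simplex is
$$T_n=\{(u_1,\dots,u_n)\in\mathbb C^n:\ \operatorname{Re}u_j>0\text{ for }0\le j\le n\},\qquad u_0:=1-u_1-\dots-u_n.$$
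For $J\subset\{0,\dots,n\}$ write $u_J=\sum_{j\in J}u_j$.

### Part (1)

For $z,w\in\mathbb H$, we have $zw\in\mathbb H$ exactly when $\arg z+\arg w<\pi$. By induction, all the products defining $\Sigma_n$ lie in $\mathbb H$ exactly when $\sum_j\arg z_{\{j\}}<\pi$. So in strip coordinates
$$\Sigma_n=\big\{(u_J)_{\emptyset\ne J\subset\{1,\dots,n\}}:\ u\in T_n\big\}\subset\mathbb S^{2^n-1}. \tag{8}$$

Let $\theta_j$ be the angle opposite the side $|\alpha_j|$ in the triangle with sides $|\alpha_1|,|\alpha_2|,|\alpha_3|$. The maps $c_j(z)=(e^{i\theta_j}-e^{-i\theta_j}z)/(1-z)$ take $\mathbb D$ onto $\mathbb H$. Since $\theta_1+\theta_2+\theta_3=\pi$, clearing denominators turns
$$c_1(z_1)c_2(z_2)c_3(z_3)=-1$$
into the equation of $M_{\alpha'}$, with $\alpha_j'=1-e^{-2i\theta_j}$. Thus $(c_1,c_2,-1/c_3)$ maps $M_{\alpha'}$ onto $\Sigma_2\subset\mathbb H^3$.

By the law of sines, the numbers $|\alpha_j'|=2\sin\theta_j$ are proportional to the $|\alpha_j|$. The substitution $z_j\mapsto e^{it_j}z_j$ multiplies $\alpha'_j$ by $e^{i(t_j-(t_1+t_2+t_3)/2)}$, and these three phases can be prescribed arbitrarily. So $M_\alpha$ is a rotation of $M_{\alpha'}$. (That all the $M_\alpha$ are equivalent to one another is due to Maciaszek; see [KM1].)

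### Part (2)

Use all $n+1$ coordinates $u_0,\dots,u_n$, and fix distinct $u,v\in T_n$. Let $m$ be normalized arc length on $\mathbb T$. Let $\mathcal G$ be the set of tuples $g=(g_0,\dots,g_n)$ in $L^\infty(\mathbb T)$ with $g_j\ge0$ and $\sum g_j=1$.

By the Herglotz formula, the holomorphic maps $h:\mathbb D\to T_n$ with $h(0)=u$ are exactly
$$h(\lambda)=u+\int k_\lambda\,g\,dm,\qquad k_\lambda(\zeta)=\frac{2\lambda}{\zeta-\lambda},$$
where $g\in\mathcal G$ and $\int g\,dm=\operatorname{Re}u$. The real part of $h$ is the Poisson integral of $g$.

For $0<t<1$ define
$$C_t=\Big\{\Big(\int g\,dm,\ \int k_t\,g\,dm\Big):\ g\in\mathcal G\Big\}.$$
This is a compact convex subset of the real affine space
$$\mathcal A=\Big\{(x,y)\in\mathbb R^{n+1}\times\mathbb C^{n+1}:\ \sum x_j=1,\ \sum y_j=0\Big\},$$
and it depends continuously on $t$ in the Hausdorff metric.

Put $q=(\operatorname{Re}u,\,v-u)$. The complex line through $u$ and $v$ meets $T_n$ in a proper convex planar domain, so $q\in C_t$ for some $t$. Also $q\notin C_t$ for small $t$, since $k_t\to0$ uniformly. Let $t$ be the least value with $q\in C_t$. Choose corresponding $g$ and $h$, so that $h(0)=u$ and $h(t)=v$.

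An interior point of a compact convex set belongs to all sufficiently close compact convex sets. By minimality of $t$, the point $q$ is therefore not interior to $C_t$ in $\mathcal A$. Take a supporting functional at $q$ that is nonconstant on $\mathcal A$. It gives real-affine functions $\ell_j(w)=b_j+\operatorname{Re}(c_jw)$ on $\mathbb C$, not all equal, such that $g$ maximizes
$$\int\sum_j\ell_j(k_t(\zeta))\,g_j(\zeta)\,dm(\zeta)$$
over $\mathcal G$. Hence, for almost every $\zeta$, we have $g_j(\zeta)=0$ unless $\ell_j(k_t(\zeta))=\max_i\ell_i(k_t(\zeta))$.

Partition $\{0,\dots,n\}$ into classes according to equality of the functions $\ell_j$. There are at least two classes. For a class $J$, let $U_J\subset\mathbb C$ be the set where its function is strictly larger than those of the other classes. The sets $U_J$ are open, convex and pairwise disjoint.

The Möbius map $k_t$ takes $\mathbb T$ onto a circle, and two distinct affine functions agree at no more than two points of a circle. So $\mathbb T$ splits into finitely many arcs, the interior of each being mapped into a single $U_J$. Label such an arc by $J$, and merge adjacent arcs with the same label. Then $\sum_{j\in J}g_j$ is almost everywhere the indicator function of the arcs labelled $J$. Every label occurs, because $\int g_j\,dm>0$ for all $j$.

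*Claim: some label occupies exactly one arc.*

Two distinct labels cannot occur in the cyclic order $J,J',J,J'$, since a chord contained in $U_J$ would then cross a chord contained in $U_{J'}$. Suppose every label occurs at least twice. Among all gaps between two distinct arcs with the same label, choose one containing the fewest arcs, and let $J$ label its two ends. The gap contains an arc with a label $J'\ne J$. A second arc labelled $J'$ cannot lie in the gap, by minimality. It cannot lie outside the gap, since that would give the forbidden cyclic order. This proves the claim.

For the label $J$ given by the claim, the real part of $h_J=\sum_{j\in J}h_j$ is the harmonic measure of a proper arc. Hence $h_J$ maps $\mathbb D$ conformally onto $\mathbb S$. So does $h_{J^c}=1-h_J$. One of $J$ and $J^c$ omits the index $0$, and so corresponds to a coordinate in (8).

Thus $h$ defines a complex geodesic of the ambient polydisc that lies in $\Sigma_n$ and joins the two given points. Writing $l$ for the Lempert function, at this pair of points we get
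$$l_{\Sigma_n}\le c_{\mathbb D}(0,t)\le c_{\mathbb S^{2^n-1}}\le c_{\Sigma_n}\le l_{\Sigma_n}.$$

### Part (3)

An automorphism of a polydisc permutes the coordinates and acts separately in each of them. So if the assertion failed, (8) would give nonzero linear maps $L_1,L_2$, each consisting of some of the forms $u_J$, such that $(L_1,L_2)$ maps $T_n$ bijectively onto $L_1(T_n)\times L_2(T_n)$.

These maps have real coefficients. Taking real parts, the $n$-simplex would be affinely equivalent to a product of polytopes of dimensions $k,l\ge1$ with $k+l=n$. Such a product has at least $(k+1)(l+1)>n+1$ vertices, a contradiction.

### Part (4)

Suppose that $n\ge3$ and that $\Sigma_n$ is a 3-extension set. Let $\mathbb C_+$ be the right half-plane. For $y=(y_{\{1\}},y_{\{2\}},y_{\{1,2\}})\in\mathbb S^3$ and $w\in\mathbb C_+$, put $y_\emptyset=0$ and
$$E_\varepsilon(y,w)=\big(y_{J\cap\{1,2\}}+\varepsilon\,|J\setminus\{1,2\}|\,w\big)_J.$$
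Each compact subset of $\mathbb S^3\times\mathbb C_+$ is mapped into $\mathbb S^{2^n-1}$ once $\varepsilon>0$ is small. If $y\in\Sigma_2$ and $\varepsilon$ is small, then $E_\varepsilon(y,w)$ is the point of $\Sigma_n$ with $(u_1,\dots,u_n)=(y_{\{1\}},y_{\{2\}},\varepsilon w,\dots,\varepsilon w)$.

Take $f\in\mathcal O(\Sigma_2\times\mathbb C_+,\mathbb D)$ and three points $(y^i,w^i)\in\Sigma_2\times\mathbb C_+$. The function $f\big((u_1,u_2,u_1+u_2),\,u_3/\varepsilon\big)$ maps $\Sigma_n$ holomorphically into $\mathbb D$. Let $F_\varepsilon\in\mathcal O(\mathbb S^{2^n-1},\mathbb D)$ interpolate it at the points $E_\varepsilon(y^i,w^i)$.

By Montel's theorem, $F_\varepsilon\circ E_\varepsilon$ converges locally uniformly on $\mathbb S^3\times\mathbb C_+$ along a sequence $\varepsilon\to0$. The limit maps into $\mathbb D$ and agrees with $f$ at the three points. By part (1), $M_\alpha\times\mathbb D$ would then be a 3-extension set, contradicting Theorem B. ∎
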